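\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{algorithm, algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vote}{\mathrm{Vote}}
\newcommand{\Top}{\mathrm{Top}}
\allowdisplaybreaks

\title{Sparse Linear Regression under Federated Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $s$-sparse linear regression in $d$ dimensions under federated differential privacy. Known procedures either rely on a single server or pay a privacy cost linear in $d$, and the minimax rate has remained open. For $K$ servers, each with $n$ records and privacy budget $\alpha$, we show that the minimax squared error is, up to poly-logarithmic factors,
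\[
1\wedge\min\Big\{\frac{s}{nK}+\frac{sd}{n^2K\alpha^2},\ \frac{s}{n}+\frac{s^2}{n^2K\alpha^2}\Big\}.
\]
The second branch improves on the earlier upper bound by a factor of up to $K$. It is attained by a linear-time procedure in which each server casts a sparse smoothed vote on the coordinates, an idea that we adapt from Ng, Berrett and Yu. The lower bound covers arbitrarily interactive protocols. The rate has a plateau: over a polynomial range of $nK\alpha^2$, the risk equals $s\log(d)/n$ up to constants, which is the risk of one server without privacy, and further servers do not reduce it. For arbitrary sample sizes and budgets, we show that a single group of comparable servers determines the rate. In particular, letting large servers select the variables and small servers estimate them gains at most logarithmic factors in the worst case.
\end{abstract}

\section{Introduction}

Medical, genomic and financial records are usually divided among institutions that may not share them. Differential privacy \citep{Dwork06} limits what a published analysis can reveal about any one record. Federated differential privacy (FDP) asks each institution to enforce this limit on its own messages, so that no other party has to be trusted \citep{Li24,CCV24}. With a single institution it is the central model of privacy, and with one record per institution it is the local model.

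Such records often contain far more variables than there are subjects, and estimation then rests on sparsity. The two extreme models disagree on how much sparsity helps. The cost of central privacy is logarithmic in the dimension $d$ \citep{CWZ21}, whereas the cost of local privacy is linear in $d$ \citep{DJW18,WX19}. For sparse regression under FDP, the upper bound of \citet{Li24}, specialised to $K$ identically distributed servers and stripped of logarithms, is
\begin{equation}\label{eq:old}
\min\Big\{\frac{s}{nK}+\frac{sd}{n^2K\alpha^2},\ \frac{s}{n}+\frac{s^2}{n^2\alpha^2}\Big\}.
\end{equation}
The first branch uses every server but pays for all $d$ coordinates. The second avoids $d$ by using only one server. We know of no lower bound that matches \eqref{eq:old}. The open problem is whether the servers can cooperate without paying for the ambient dimension, and if so, how far.

This paper determines the rate. Section~\ref{sec:setup} sets up the problem, and Sections~\ref{sec:contrib} and~\ref{sec:related} describe the results and their background. Section~\ref{sec:homo} treats homogeneous servers, and Section~\ref{sec:hetero} allows arbitrary sample sizes and budgets. The proofs are in the Appendices.

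\subsection{General setup}\label{sec:setup}

Server $k\in[K]$ holds a data set $D_k$ of $n_k$ records, and $N=\sum_k n_k$.

\subsubsection{Privacy}

A \emph{protocol} starts from public randomness $Z_0$ and runs for finitely many steps. At step $i$, a server determined by $Z_0,\dots,Z_{i-1}$ posts a message $Z_i$. This message is a measurable function of the earlier messages, the server's data and the server's private randomness. All spaces are standard Borel. The \emph{transcript} is $Z=(Z_0,Z_1,\dots)$.

\begin{definition}[FDP]\label{def:fdp}
A protocol satisfies $(\{\alpha_k\}_{k=1}^K,\delta)$-FDP if
\[
\Pb(Z\in E\mid D)\le e^{\alpha_k}\Pb(Z\in E\mid D')+\delta
\]
for every $k$, every measurable $E$, and all $D=(D_1,\dots,D_K)$ and $D'$ that differ only in one record of server $k$.
\end{definition}

A server may speak many times and may reuse its data. The definition therefore contains the sequential protocols of \citet{NBY26} and the multi-round protocols of \citet{Li24}.

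\subsubsection{Sparse linear model}

The records are independent copies of $(x,y)\in\R^d\times\R$, where
\begin{equation}\label{eq:model}
y=x^\top\beta+\sigma\varepsilon,\qquad (x,\varepsilon)\sim\mathcal N(0,\Sigma)\otimes\mathcal N(0,1).
\end{equation}
Fix $\kappa\ge1$. Let $\mathcal P$ be the class of such laws with $\|\beta\|_0\le s$, $\|\beta\|_2\le1$, $\sigma\in[0,1]$ and $\kappa^{-1}I\preceq\Sigma\preceq I$. The parameters $\beta$, $\sigma$ and $\Sigma$ are unknown.

\subsubsection{Minimax risk}

We study
\[
\cR=\inf_{\text{protocols}}\ \inf_{\hat\beta}\ \sup_{P\in\mathcal P}\ \E\|\hat\beta(Z)-\beta\|_2^2,
\]
where the first infimum is over protocols satisfying Definition~\ref{def:fdp}. Throughout, we assume that
\begin{equation}\label{eq:standing}
d\ge5s,\qquad \alpha_k\in(0,1),\qquad 0<\delta\le(dN)^{-C_0},
\end{equation}
for a sufficiently large absolute constant $C_0$. We write $\Lambda=\log(1/\delta)$. For polynomially small $\delta$, this is of order $\log(dN)$.

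\subsection{Contributions}\label{sec:contrib}

\begin{itemize}
\item Theorem~\ref{thm:homo} gives the minimax rate for homogeneous servers up to powers of $\Lambda$. The bound \eqref{eq:old} is not optimal: the term $s^2/(n^2\alpha^2)$ can be divided by $K$. The improvement comes from a vote on the coordinates that is both sparse and Lipschitz in the data.
\item Theorem~\ref{thm:plateau} identifies, up to constants, a plateau on which the risk depends on neither $K$ nor $\alpha$. A federation can match one non-private server at a cost that is logarithmic in $d$. To do better by more than a constant factor, it must pay almost linearly in $d$.
\item Theorem~\ref{thm:hetero} gives the rate for arbitrary sample sizes and budgets. Its lower bound holds for fully interactive protocols, and it shows that servers of different sizes gain at most logarithmic factors by dividing the work of selection and estimation.
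\end{itemize}

\subsection{Related work}\label{sec:related}

\textbf{Federated differential privacy.} Minimax rates are known for low-dimensional regression \citep{Li24}, nonparametric regression \citep{CCV24} and functional data \citep{XLY24}, among other problems. \citet{APP26} and \citet{CL26} give van Trees bounds for protocols with many rounds. For sparse regression, the low-dimensional theory yields the lower bound $s/(nK)+s^2/(n^2K\alpha^2)$, which treats the support as known. For sparse mean estimation under pure FDP, \citet{ZNZ24} prove a lower bound of order $(s/n)\wedge sd/(n^2K\alpha^2)$. Our results show that the combination of these two expressions is the correct rate for regression, under approximate FDP and full interaction.

\medskip\noindent\textbf{Smoothed voting.} \citet{NBY26} study univariate mean estimation under FDP with contaminated servers. They observe that one record can flip a binary vote, whereas a vote that is Lipschitz in the local mean, and non-zero on only a few bins, has sensitivity of order $1/n$. They also show that the best dyadic group of servers determines their rate. We take both ideas from them. Votes on locally selected variables have been used without privacy \citep{AKN22} and under user-level local privacy \citep{MJY24}. See \citet{KBY24} and \citet{ZTDMW26} for further results on sparse estimation with user-level privacy. There a user's whole sample is protected, so a factor $1/n$ in sensitivity is not available.

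\medskip\noindent\textbf{Thresholding.} Our vote subtracts an order statistic from every coordinate. This operation is the merging step of the Misra--Gries sketch \citep{Agarwal13}, a sketch whose low sensitivity is used for private histograms \citep{LT23}. It is also one of the thresholding operators studied by \citet{LB20}. The outer loop of our procedure is iterative hard thresholding with a relaxed sparsity level \citep{JTK14}, as in \citet{CWZ21} and \citet{Li24}.

\medskip\noindent\textbf{Lower bound techniques.} That servers remain independent given a public transcript is standard in distributed estimation \citep{BGMNW16,BHO20}. Dimension-dependent bounds for sparse problems are obtained from it by \citet{BGMNW16}, \citet{DR19} and \citet{ACST23}. We also use the tracing argument of \citet{DSSUV15} and \citet{CWZ21}, which \citet{CCV24} apply to the Fisher information. We extend this argument to stopped likelihood ratios, and combine the two kinds of bound within one protocol.

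\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. For $v\in\R^d$, the vector $[v]_{-T}^T$ has each coordinate clipped to $[-T,T]$. We let $|v|_{(m)}$ be the $m$th largest of $|v_1|,\dots,|v_d|$, with $|v|_{(m)}=0$ for $m>d$. The map $\Top_m$ keeps the $m\wedge d$ coordinates of largest magnitude, breaking ties by index, and sets the others to zero. The map $\Pi$ is the projection onto the Euclidean unit ball, and $e_j$ is the $j$th basis vector. For a random vector $M$, we put $\|M\|_{L^4}=(\E\|M\|_2^4)^{1/4}$. Constants $c,C>0$ may change from line to line. They are absolute in lower bounds and may depend on $\kappa$ in upper bounds.

\section{Sparse regression with homogeneous servers}\label{sec:homo}

In this section, $n_k=n$ and $\alpha_k=\alpha$ for all $k$. Define
\begin{equation}\label{eq:rate}
R(n,K,\alpha)=\min\Big\{\frac{s}{nK}+\frac{sd}{n^2K\alpha^2},\ \frac{s}{n}+\frac{s^2}{n^2K\alpha^2}\Big\}.
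\end{equation}

\begin{theorem}\label{thm:homo}
Under \eqref{eq:standing},
\[
c\Lambda^{-2}\{1\wedge R(n,K,\alpha)\}\le\cR\le C\Lambda^{6}\{1\wedge R(n,K,\alpha)\}.
\]
\end{theorem}

Taking $K=1$ recovers the central rate $s/n+s^2/(n^2\alpha^2)$, and taking $n=1$ recovers the local rate $1\wedge sd/(K\alpha^2)$. In general there are four regimes, indexed by the total budget $\Gamma=nK\alpha^2$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
Total budget & $\Gamma\le s$ & $s\le\Gamma\le d$ & $d\le\Gamma\le Kd$ & $\Gamma\ge Kd$\\ \hline
Order of $R(n,K,\alpha)$ & $s^2/(n^2K\alpha^2)$ & $s/n$ & $sd/(n^2K\alpha^2)$ & $s/(nK)$
\end{tabular}
\end{center}
In the first regime, the rate is the same as if the support were known. If also $K\le d/s$, it is smaller than \eqref{eq:old} by a factor of order $K$. The second regime is a plateau, on which we can remove the logarithmic gap.

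\begin{theorem}\label{thm:plateau}
Fix $\gamma\in(0,1)$ and $A\ge1$. Suppose that \eqref{eq:standing} holds, that $\Lambda\le A\log d$, and that $s\Lambda^3\le nK\alpha^2\le d^{1-\gamma}$. Then
\[
\cR\asymp 1\wedge\frac{s\log d}{n},
\]
with constants depending only on $\kappa$, $\gamma$ and $A$.
\end{theorem}

For example, let $s$ be fixed, $\alpha=1/n$, $K=n^2$, $d=n^3$ and $\Lambda\asymp\log n$. The bound \eqref{eq:old} does not tend to zero, whereas Theorem~\ref{thm:plateau} gives $\cR\asymp\log(n)/n$. Both theorems follow at once from Propositions~\ref{prop:LB} and~\ref{prop:UB} below.

\subsection{Lower bound}

\begin{proposition}\label{prop:LB}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] We have $\cR\ge c\Lambda^{-2}\{1\wedge R(n,K,\alpha)\}$.
\item[(ii)] If $\Lambda\le A\log d$ and $nK\alpha^2\le d^{1-\gamma}$, where $A\ge1$ and $\gamma\in(0,1)$, then $\cR\ge c_{\gamma,A}\{1\wedge s\log(d)/n\}$.
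\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:homoLB}, applies the general bound of Section~\ref{sec:heteroLB}. The plateau has a simple explanation. A server cannot see a coefficient of size below $n^{-1/2}$ in its own data, so it does not know where to spend its budget. The servers could pool their evidence to find the coordinate, but only by first spending their budgets on all $d$ candidates.

\subsection{Upper bound}

For $b\in\mathbb N$, define the \emph{smoothed vote} of $v\in\R^d$ by
\begin{equation}\label{eq:vote}
\Vote_b(v)_j=\sign(v_j)\big(|v_j|-|v|_{(b+1)}\big)_+,\qquad j\in[d].
\end{equation}
A coordinate receives the margin by which it beats the $(b+1)$th largest one.

\begin{lemma}\label{lem:vote}
For all $v,v'\in\R^d$, we have $\|\Vote_b(v)-v\|_\infty\le|v|_{(b+1)}$ and
\[
\|\Vote_b(v)-\Vote_b(v')\|_\infty\le2\|v-v'\|_\infty,\qquad \|\Vote_b(v)-\Vote_b(v')\|_2\le2\sqrt{2b}\,\|v-v'\|_\infty .
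\]
\end{lemma}

The last inequality holds for every input and does not involve $d$. It fails for the identity map, whose constant is $\sqrt d$. It also fails for $\Top_b$ and for binary votes, which are discontinuous. A server may therefore post its whole $d$-dimensional vote with noise calibrated to $b$ coordinates. Each message may be almost pure noise, but the noise averages out over servers. Algorithm~\ref{alg:main} uses the average vote in place of a gradient step.

\begin{algorithm}
\caption{FDP sparse regression by smoothed voting}\label{alg:main}
\begin{algorithmic}[1]
\Require Budget $\alpha$, vote size $b$, sparsity level $s_1$, truncation level $T$, and for each round $h\in[H]$ a set of servers $\mathcal K_h$ and a batch size $m_h$.
\State Set $\beta^0\leftarrow0$.
\For{$h=1,\dots,H$}
\State Each server $k\in\mathcal K_h$ takes $m_h$ unused records $(x_i,y_i)$ and computes
\[
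V_k\leftarrow\beta^{h-1}+\frac1{m_h}\sum_{i=1}^{m_h}\big[x_i(y_i-x_i^\top\beta^{h-1})\big]_{-T}^T .
\]
\State Server $k$ draws a fresh $\omega_k\sim\mathcal N(0,I_d)$ and posts
\[
U_k\leftarrow\Vote_b(V_k)+\frac{10T\sqrt{b\Lambda}}{m_h\alpha}\,\omega_k .
\]
\State Set $\bar U\leftarrow|\mathcal K_h|^{-1}\sum_{k\in\mathcal K_h}U_k$ and $\beta^h\leftarrow\Pi(\Top_{s_1}(\bar U))$.
\EndFor
\State \Return $\hat\beta\leftarrow\beta^H$
\end{algorithmic}
\end{algorithm}

Let $r=\lceil16\kappa^2\rceil$, $s_1=(r+1)s$ and $T=C_1\Lambda$, for a sufficiently large absolute constant $C_1$. We use two tunings.
\begin{itemize}
\item \emph{Sparse votes.} Take $b=s+r(s_1+s)$, $H=\lceil\kappa\log(en)\rceil$, $\mathcal K_h=[K]$ and
\[
m_h=\big\lfloor n/\{2(H-h+1)^2\}\big\rfloor .
\]
If $n<\max\{4H^2,\Lambda\}$, return $0$ instead.
\item \emph{Dense votes.} Take $b=d$, so that $\Vote_b$ is the identity, and $H=\lceil\kappa\log(enK)\rceil$. If $n\ge H$, take $\mathcal K_h=[K]$ and $m_h=\lfloor n/H\rfloor$. Otherwise take disjoint sets $\mathcal K_h$ of size $\lfloor K/H\rfloor$ and $m_h=n$. If $nK<H\max\{H,\Lambda\}$, return $0$ instead.
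\end{itemize}

\begin{proposition}\label{prop:UB}
Under \eqref{eq:standing}, Algorithm~\ref{alg:main} satisfies $(\alpha,\delta)$-FDP. For every $P\in\mathcal P$,
\[
\E\|\hat\beta-\beta\|_2^2\le
\begin{cases}
C\Big(\dfrac{s\Lambda}{n}+\dfrac{s^2\Lambda^4}{n^2K\alpha^2}\Big)&\text{with sparse votes},\\[3mm]
C\Big(\dfrac{s\Lambda^2}{nK}+\dfrac{sd\Lambda^6}{n^2K\alpha^2}\Big)&\text{with dense votes}.
\end{cases}
\]
\end{proposition}

The proof is in Appendix~\ref{app:UB}. Dense votes give the first branch of \eqref{eq:old}, by essentially the federated procedure of \citet{Li24}. Sparse votes give the new branch. The non-linearity of \eqref{eq:vote} creates a bias of order $\sqrt{\Lambda/n}$ per coordinate, which does not average out. Proposition~\ref{prop:LB}(ii) shows that on the plateau no protocol avoids the resulting error. Each server uses $O(nd)$ arithmetic operations in total.

\begin{remark}[Sparse mean estimation]
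All our theorems also hold for records $x\sim\mathcal N(\beta,I_d)$ with $\|\beta\|_0\le s$ and $\|\beta\|_2\le1$. In Algorithm~\ref{alg:main}, replace $x_i(y_i-x_i^\top\beta^{h-1})$ by $x_i-\beta^{h-1}$. The vector $v$ of Appendix~\ref{app:UB} then equals $\beta$, so one round suffices and the protocol is non-interactive. In Appendix~\ref{app:general}, replace $\phi_\rho(x_j,\xi)$ by $\exp(\rho x_j-\rho^2/2)$, take $\rho=t$, and use the score $x-\beta$. The proofs are otherwise unchanged.
\end{remark}

\section{Sparse regression with heterogeneous servers}\label{sec:hetero}

Now let the $n_k$ and $\alpha_k$ be arbitrary. Following \citet{NBY26}, we group comparable servers. For integers $l_1,l_2\ge0$, put $\tilde n_{l_1}=2^{l_1}$, $\tilde\alpha_{l_2}=2^{-l_2-1}$ and
\[
\mathcal I_{l_1,l_2}=\{k\in[K]:\tilde n_{l_1}\le n_k<2\tilde n_{l_1},\ \tilde\alpha_{l_2}\le\alpha_k<2\tilde\alpha_{l_2}\}.
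\]
The best rate offered by a single group is
\[
R^*=\min_{l_1,l_2:\,\mathcal I_{l_1,l_2}\ne\emptyset}R\big(\tilde n_{l_1},|\mathcal I_{l_1,l_2}|,\tilde\alpha_{l_2}\big).
\]

\begin{theorem}\label{thm:hetero}
Under \eqref{eq:standing}, $c\Lambda^{-2}(1\wedge R^*)\le\cR\le C\Lambda^6(1\wedge R^*)$.
\end{theorem}

This does not follow by adding up the information of the servers. How informative one server is depends on what the others have revealed about the support.

\medskip\noindent\textbf{Example.} Take one server with $n_1\ge s$ records and $K_2$ servers with one record each, all with budget $1/2$. Suppose that $sn_1\ll K_2\le dn_1$. If the support were known, the small servers would attain the rate $s^2/K_2\ll s/n_1$. It is thus natural to let the large server select the variables and the small servers estimate them. Theorem~\ref{thm:hetero} shows that the minimax rate is nonetheless $s/n_1$, up to logarithmic factors. The large server attains it alone, although it holds a vanishing fraction of the data.

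\subsection{Lower bound}\label{sec:heteroLB}

All our lower bounds come from the next proposition. It concerns coefficients of size $\mu$. One should think of $\cW$ as the \emph{weak} servers, which cannot see such coefficients in their own data, and of $\cS$ as the \emph{strong} ones.

\begin{proposition}\label{prop:general}
There is an absolute constant $c_1>0$ for which the following holds under \eqref{eq:standing}. Let $(\cW,\cS)$ be a partition of $[K]$, let $\mu>0$ and $p\ge4$, and put $B_k=\exp(48pn_k\mu^2+\Lambda/p)$. Suppose that $s\mu^2\le1/2$, that $16p\mu\le1$, that $B_k^2\le\delta^{-1/4}$ for all $k\in\cW$, and that
\begin{equation}\label{eq:budget}
\mu^2\sum_{k\in\cW}B_k^2\Big(n_k\wedge\frac{n_k^2\alpha_k^2}{d}\Big)+\mu^2\sum_{k\in\cS}\frac{n_k^2\alpha_k^2}{s}\le c_1 .
\end{equation}
Then $\cR\ge s\mu^2/70$.
\end{proposition}

The proof is in Appendix~\ref{app:general}. We add one coefficient at a random position and raise it continuously from $0$ to $\mu$. The likelihood ratio of the transcript splits into a weak factor and a strong factor. We control the weak factor under the law in which the coefficient is absent, where it is one of about $d$ candidates. We control the strong factor under the laws in which it is present, where it is one of $s$ exchangeable coefficients. To combine these two bounds, we need the first to hold simultaneously along the whole path. We obtain this by continuing the likelihood ratio to complex parameter values.

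\subsection{Upper bound}

Choose a group that attains $R^*$. Run Algorithm~\ref{alg:main} on this group only, with $\tilde n_{l_1}$ records per server, budget $\tilde\alpha_{l_2}$, and the better of the two tunings. These choices depend only on public quantities. Proposition~\ref{prop:UB}, together with the fact that $\hat\beta=0$ has risk at most one, gives the upper bound in Theorem~\ref{thm:hetero}.

\section{Conclusion}

We have determined the minimax rate of sparse linear regression under FDP, for arbitrary sample sizes, budgets and interaction. The ambient dimension can be avoided down to the accuracy that a single server could reach without privacy, and smoothed voting achieves this. Below that accuracy the dimension has to be paid for.

Some questions remain. Outside the plateau, our bounds differ by powers of $\Lambda$. The algorithm uses $\delta>0$ and needs to know $s$ and $\kappa$, and the lower bound uses the fact that the noise level is unknown. It would also be interesting to allow contaminated servers, as in \citet{NBY26}, or servers with different regression coefficients, as in \citet{Li24}.

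\appendix
\section*{Appendices}

\section{Proofs of results in Section~\ref{sec:homo}}

\subsection{Proof of lower bounds}\label{app:homoLB}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
For (i), all servers lie in one group, and $R^*\ge R(n,K,\alpha)$ because $R$ is non-increasing in $n$ and $\alpha$. The claim is thus a case of the lower bound in Theorem~\ref{thm:hetero}, which is proved in Appendix~\ref{app:general}.

For (ii), apply Proposition~\ref{prop:general} with $\cW=[K]$, $p=8A/\gamma$ and $\mu^2=c'\{s^{-1}\wedge n^{-1}\log d\}$. Choose $c'=c'(\gamma,A)\le1/2$ so small that $16p\sqrt{c'}\le1$, $48pc'\le\gamma/8$ and $2c'/\gamma\le c_1$. Then $B_k^2\le d^{\gamma/2}\le\delta^{-1/4}$. The left-hand side of \eqref{eq:budget} is at most
\[
n\mu^2\,d^{\gamma/2}\,\frac{nK\alpha^2}{d}\le c'd^{-\gamma/2}\log d\le\frac{2c'}{\gamma}\le c_1 .
\]
Hence $\cR\ge s\mu^2/70$.
\end{proof}

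\subsection{Proof of upper bounds}\label{app:UB}

We use two standard facts.
\begin{enumerate}
\item[(F1)] Let $\alpha\in(0,1)$, and let a statistic have $\ell_2$-sensitivity at most $\Delta$. Adding independent Gaussian noise of standard deviation greater than $\Delta\sqrt{2\log(1.25/\delta)}/\alpha$ to each coordinate is $(\alpha,\delta)$-differentially private \citep[Theorem~A.1]{DR14}.
\item[(F2)] Let $g_1,\dots,g_m$ be independent copies of a product of two centred Gaussian variables, possibly dependent, with variances at most $5$. For an absolute constant $C$ and all $u\ge1$, each of the events
\[
|g_1|>Cu\qquad\text{and}\qquad\Big|\frac1m\sum_{i=1}^mg_i-\E g_1\Big|>C\Big(\sqrt{\frac um}+\frac um\Big)
\]
has probability at most $2e^{-u}$ \citep[Lemma~2.7.7 and Theorem~2.8.1]{Ver18}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:UB}]
A tuning returns $0$ only when the claimed bound is at least a positive constant, so we may exclude these cases. The schedules are then feasible. For sparse votes, $\sum_hm_h\le n\pi^2/12<n$ and $m_h\ge n/\{4(H-h+1)^2\}\ge1$. For dense votes, $nK\ge H^2$, so $n\ge H$ or $K\ge H$. Write $K_h=|\mathcal K_h|$.

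\medskip\noindent\textbf{Step 1: Privacy.} A given record enters at most one message. Given the earlier messages, changing this record moves $V_k$ by at most $2T/m_h$ in $\ell_\infty$. By Lemma~\ref{lem:vote}, it moves $\Vote_b(V_k)$ by at most $4T\sqrt{2b}/m_h$ in $\ell_2$. Since $8\sqrt{\log(1.25/\delta)}<10\sqrt\Lambda$, the message is $(\alpha,\delta)$-differentially private by (F1). With the other records fixed, all later messages are obtained from it by post-processing. Definition~\ref{def:fdp} follows.

\medskip\noindent\textbf{Step 2: Accuracy of the average vote.} Fix a round $h$ and condition on the past. Put $\theta=\beta^{h-1}$ and
\[
v=\theta+\E\{x(y-x^\top\theta)\}=\beta+(I-\Sigma)(\theta-\beta).
\]
Then
\begin{equation}\label{eq:contract}
\|v-\beta\|_2\le(1-1/\kappa)\|\theta-\beta\|_2 .
\end{equation}
The records of round $h$ are independent of $\theta$, and $\|\theta\|_2\le1$. Hence $y-x^\top\theta$ has variance at most $5$, and (F2) applies to each coordinate of $x(y-x^\top\theta)$.

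Apply (F2) with $u=2\Lambda$ to every single term, every local average and every pooled average before truncation. Apply the Gaussian tail bound to every coordinate of the averaged noise. Over all rounds there are at most $4dN$ events, each of probability at most $2\delta^2$. Thus, with probability at least $1-\delta$, no truncation occurs, and in every round
\[
\max_{k\in\mathcal K_h}\|V_k-v\|_\infty\le\psi(m_h),\quad
\Big\|\frac1{K_h}\sum_{k\in\mathcal K_h}V_k-v\Big\|_\infty\le\psi(K_hm_h),\quad
\Big\|\frac1{K_h}\sum_{k\in\mathcal K_h}\omega_k\Big\|_\infty\le2\sqrt{\frac{\Lambda}{K_h}},
\]
where $\psi(m)=C(\sqrt{\Lambda/m}+\Lambda/m)$. We work on this event. For sparse votes, compare each $\Vote_b(V_k)$ with $\Vote_b(v)$ by Lemma~\ref{lem:vote}. For dense votes, use the pooled bound. In both cases,
\begin{equation}\label{eq:linf}
\|\bar U-v\|_\infty\le|v|_{(b+1)}+\zeta_h,\qquad\zeta_h=2\psi(\bar m_h)+\frac{C\Lambda^2\sqrt b}{m_h\alpha\sqrt{K_h}},
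\end{equation}
where $\bar m_h=m_h$ for sparse votes and $\bar m_h=K_hm_h$ for dense votes.

If $b\ge d$, then $|v|_{(b+1)}=0$. Otherwise, at least $b-s=r(s_1+s)$ of the $b+1$ largest coordinates of $v$ lie outside the support of $\beta$. Since $r\ge16\kappa^2$, in both cases
\begin{equation}\label{eq:orderstat}
\sqrt{s_1+s}\,|v|_{(b+1)}\le\frac{\|v-\beta\|_2}{4\kappa}.
\end{equation}

\medskip\noindent\textbf{Step 3: Contraction.} Let $S_1$ be the set of coordinates kept by $\Top_{s_1}(\bar U)$, let $S$ be the support of $\beta$, and let $I_1=S_1\cup S$. Then
\[
\Top_{s_1}(\bar U)-\beta=(\bar U-\beta)_{I_1}-\bar U_{S\setminus S_1}.
\]
If $S\setminus S_1$ is non-empty, then $S_1\setminus S$ has at least $s_1-s=rs$ elements. On these elements $\bar U=\bar U-\beta$, and each of these entries is at least as large in magnitude as each entry of $\bar U_{S\setminus S_1}$. So $\|\bar U_{S\setminus S_1}\|_2\le r^{-1/2}\|(\bar U-\beta)_{I_1}\|_2$. The projection $\Pi$ does not increase the distance to $\beta$. Therefore, by \eqref{eq:linf}, \eqref{eq:orderstat} and \eqref{eq:contract},
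\begin{align*}
\|\beta^h-\beta\|_2&\le\Big(1+\frac1{4\kappa}\Big)\Big(\|v-\beta\|_2+\sqrt{s_1+s}\,\|\bar U-v\|_\infty\Big)\\
&\le\Big(1+\frac1{4\kappa}\Big)^2\Big(1-\frac1\kappa\Big)\|\beta^{h-1}-\beta\|_2+C\sqrt s\,\zeta_h\\
&\le e^{-1/(2\kappa)}\|\beta^{h-1}-\beta\|_2+C\sqrt s\,\zeta_h .
\end{align*}
Iterating from $\|\beta^0-\beta\|_2\le1$ gives
\begin{equation}\label{eq:unroll}
\|\hat\beta-\beta\|_2\le e^{-H/(2\kappa)}+C\sqrt s\sum_{h=1}^He^{-(H-h)/(2\kappa)}\zeta_h .
\end{equation}

\medskip\noindent\textbf{Step 4: The risk.} The complement of the event of Step 2 contributes at most $4\delta\le4/(nK)$ to the risk.

\textbf{Case 1: Sparse votes.} Here $e^{-H/(2\kappa)}\le n^{-1/2}$, $b\le Cs$ and $\Lambda\le n$. Hence
\[
\zeta_h\le C(H-h+1)^2\Big(\sqrt{\frac\Lambda n}+\frac{\Lambda^2\sqrt s}{n\alpha\sqrt K}\Big).
\]
As $\sum_{i\ge1}i^2e^{-(i-1)/(2\kappa)}\le C$, the first bound follows from \eqref{eq:unroll}.

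\textbf{Case 2: Dense votes.} Here $e^{-H/(2\kappa)}\le(nK)^{-1/2}$ and $H\le C\Lambda$. Moreover, $K_hm_h\ge nK/(2H)\ge\Lambda/2$ and $K_hm_h^2\ge n^2K/(4H^2)$. Hence
\[
\zeta_h\le C\Big(\frac{\Lambda}{\sqrt{nK}}+\frac{\Lambda^3\sqrt d}{n\alpha\sqrt K}\Big),
\]
and the second bound follows from \eqref{eq:unroll}.
\end{proof}

\subsubsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:vote}]
The first claim is immediate from \eqref{eq:vote}. The map $v\mapsto|v|_{(b+1)}$ is $1$-Lipschitz for the $\ell_\infty$ norm, and $(u,\tau)\mapsto\sign(u)(|u|-\tau)_+$ is $1$-Lipschitz in each argument on $\R\times[0,\infty)$. This gives the second claim. Each vote has at most $b$ non-zero coordinates, so the difference of two votes has at most $2b$. This gives the third.
\end{proof}

\section{Proofs of results in Section~\ref{sec:hetero}}

\subsection{Proof of lower bound}\label{app:general}

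\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hetero}]
Let $\eta=c'/\Lambda^2$ for a small absolute constant $c'$. Take $\mu^2=\eta(1\wedge R^*)/s$ and $p=\Lambda$. Then $p\ge4$ by \eqref{eq:standing}, and $s\mu^2\le1/2$ and $16p\mu\le1$. We build a partition that satisfies the remaining conditions of Proposition~\ref{prop:general}.

Put every server with $\alpha_k\le1/N$ in $\cS$. Together, these servers contribute at most $\mu^2\le\eta$ to \eqref{eq:budget}. The other servers lie in at most $(1+\log_2N)^2\le C\Lambda^2$ groups. Consider one such group, with parameters $\tilde n$ and $\tilde\alpha$ and size $\tilde K$. Since $R^*\le R(\tilde n,\tilde K,\tilde\alpha)$, the two branches of \eqref{eq:rate} give
\begin{equation}\label{eq:two}
\mu^2\tilde K\Big(\tilde n\wedge\frac{\tilde n^2\tilde\alpha^2}{d}\Big)\le2\eta\qquad\text{and}\qquad\mu^2\le\frac{\eta}{\tilde n}+\frac{\eta s}{\tilde n^2\tilde K\tilde\alpha^2}.
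\end{equation}

\textbf{Case 1: $\tilde n\mu^2\le2\eta$.} Put the unassigned servers of the group in $\cW$. For them, $B_k\le\exp(192\Lambda\eta+1)\le e^2$, so $B_k^2\le\delta^{-1/4}$. By the first inequality in \eqref{eq:two}, they contribute at most $C\eta$ to \eqref{eq:budget}.

\textbf{Case 2: $\tilde n\mu^2>2\eta$.} Put them in $\cS$. The second inequality in \eqref{eq:two} gives $\mu^2\tilde n^2\tilde K\tilde\alpha^2/s\le2\eta$, so they contribute at most $32\eta$.

The total is at most $C\Lambda^2\eta=Cc'\le c_1$. Proposition~\ref{prop:general} gives $\cR\ge\eta(1\wedge R^*)/70$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Fix a protocol and an estimator $\hat\beta$. The proof uses Lemmas~\ref{lem:indep}--\ref{lem:weak}, which are proved in Appendix~\ref{app:aux}.

\medskip\noindent\textbf{Preliminary notation.} For $\|\beta\|_2^2\le1/2$, let $P_\beta$ be the law \eqref{eq:model} with $\Sigma=I$ and $\sigma^2=\sigma_\beta^2:=1-\|\beta\|_2^2$. Let $\Pb_\beta$ and $\E_\beta$ refer to the data and the transcript under $P_\beta$.

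Draw distinct indices $j_1,\dots,j_s$ uniformly from $[d]$. Independently, draw i.i.d.\ $t_1,\dots,t_s$ uniformly from $[0,\mu]$. Our prior is the law of $\beta=\sum_{l=1}^st_le_{j_l}$, and $P_\beta\in\mathcal P$ because $s\mu^2\le1/2$. Write
\[
\beta^\circ=\sum_{l<s}t_le_{j_l},\qquad j=j_s,\qquad t=t_s,\qquad J=[d]\setminus\{j_1,\dots,j_{s-1}\}.
\]
Given $\beta^\circ$, the index $j$ is uniform on $J$, and $|J|\ge4d/5\ge4s$. We abbreviate $\E_{\beta^\circ}$ and $\sigma_{\beta^\circ}$ to $\E_\circ$ and $\sigma_\circ$. Let $\bar\Pb$ and $\bar\E$ refer to drawing $(\beta^\circ,j)$ from the prior and then the data from $P_{\beta^\circ}$.

\medskip\noindent\textbf{Step 1: The likelihood ratio.} For a record $(x,y)$, put $\xi=(y-x^\top\beta^\circ)/\sigma_\circ$. Under $P_{\beta^\circ}$, the vector $(x,\xi)$ is standard normal. Under $P_{\beta^\circ+te_j}$, the only change is that $x_j$ and $\xi$ have correlation $\rho=t/\sigma_\circ\in[0,2\mu]$. The likelihood ratio of one record is therefore $\phi_\rho(x_j,\xi)$, where
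\begin{equation}\label{eq:mehler}
\phi_\rho(u,w)=(1-\rho^2)^{-1/2}\exp\Big\{\frac{\rho(u+w)^2}{4(1+\rho)}-\frac{\rho(u-w)^2}{4(1-\rho)}\Big\}.
\end{equation}
We use \eqref{eq:mehler} for all complex $\rho$ with $|\rho|\le1/8$. On this disc, $|\phi_\rho(u,w)|\le2\exp\{(u^2+w^2)/14\}$, and this envelope has a finite fourth moment under the standard normal law. Note that $4\mu\le1/16$.

Let $\ell_{k,j}(\rho)$ be the product of $\phi_\rho(x_j,\xi)$ over the records of server $k$, and let
\[
L_{k,j}(\rho)=\E_\circ\{\ell_{k,j}(\rho)\mid Z\}.
\]
We compute this with a regular conditional distribution. By the envelope, $L_{k,j}$ is almost surely holomorphic on $|\rho|<1/8$, it may be differentiated under the expectation, and it is positive for real $\rho$. By Lemma~\ref{lem:indep}, the law of $Z$ under $\Pb_{\beta^\circ+te_j}$ has density $L_\cW(t)L_\cS(t)$ with respect to its law under $\Pb_{\beta^\circ}$, where
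\[
L_\cW(t)=\prod_{k\in\cW}L_{k,j}(t/\sigma_\circ),\qquad L_\cS(t)=\prod_{k\in\cS}L_{k,j}(t/\sigma_\circ).
\]

\medskip\noindent\textbf{Step 2: The weak servers.} Define
\[
Y_1=\sup_{|\rho|\le2\mu}\Big|\sum_{k\in\cW}\{L_{k,j}(\rho)-1\}\Big|^2+\sum_{k\in\cW}\sup_{|\rho|\le2\mu}|L_{k,j}(\rho)-1|^2 .
\]
For a holomorphic function $f$, Cauchy's formula and Jensen's inequality give
\[
\sup_{|\rho|\le2\mu}|f(\rho)|^2\le\frac{4}{2\pi}\int_0^{2\pi}|f(4\mu e^{\mathrm i\varphi})|^2\,\mathrm d\varphi .
\]
For fixed $\rho$, the variables $\ell_{k,j}(\rho)-1$ are independent across $k$ and are centred, by \eqref{eq:centred} below. By Lemma~\ref{lem:indep}, the variables $L_{k,j}(\rho)-1$ are then orthogonal. Hence
\[
\E_\circ Y_1\le\frac{8}{2\pi}\int_0^{2\pi}\sum_{k\in\cW}\E_\circ|L_{k,j}(4\mu e^{\mathrm i\varphi})-1|^2\,\mathrm d\varphi .
\]
Average over $j\in J$ using Lemma~\ref{lem:weak}, and then over $\beta^\circ$. By \eqref{eq:budget},
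\begin{equation}\label{eq:Y1}
\bar\E Y_1\le Cc_1+CN\delta^{1/4}.
\end{equation}

\medskip\noindent\textbf{Step 3: The strong servers.} The score of one record under $P_\beta$ is
\[
\frac{\varepsilon x}{\sigma_\beta}+\frac{(1-\varepsilon^2)\beta}{\sigma_\beta^2},\qquad\varepsilon=\frac{y-x^\top\beta}{\sigma_\beta}.
\]
It is centred, with covariance $\sigma_\beta^{-2}I+2\sigma_\beta^{-4}\beta\beta^\top\preceq6I$. Let $F_k^\beta\in\R^d$ be the conditional expectation given $Z$, under $\Pb_\beta$, of the sum of the scores of server $k$. Apply Lemma~\ref{lem:trace} to this sum, restricted to the coordinates $j_1,\dots,j_s$. We may take $\nu^2=6$, and $\|M\|_{L^4}\le Cn_k\sqrt s$ by the triangle inequality. So for every $\beta$ in the support of the prior,
\begin{equation}\label{eq:fisher}
\sum_{l=1}^s\E_\beta(F_{k,j_l}^\beta)^2\le24n_k^2\alpha_k^2+Cn_k^3s\sqrt\delta .
\end{equation}

Now take $\beta=\beta^\circ+te_j$. By Bayes' formula and Lemma~\ref{lem:indep},
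\[
\frac{\mathrm d}{\mathrm dt}\log L_{k,j}(t/\sigma_\circ)=\frac{\E_\circ\{\ell_{k,j}\,\partial_t\log\ell_{k,j}\mid Z\}}{\E_\circ\{\ell_{k,j}\mid Z\}}=F_{k,j}^\beta ,
\]
and these variables are orthogonal across $k$ under $\Pb_\beta$. Changing measure, we obtain
\[
\E_\circ\Big\{L_\cW(t)\frac{L_\cS'(t)^2}{L_\cS(t)}\Big\}=\E_\beta\Big\{\frac{L_\cS'(t)}{L_\cS(t)}\Big\}^2=\sum_{k\in\cS}\E_\beta(F_{k,j}^\beta)^2 .
\]
Define
\[
Y_2=\mu\int_0^\mu L_\cW(t)\frac{L_\cS'(t)^2}{L_\cS(t)}\,\mathrm dt .
\]
Since $t_s$ is uniform on $[0,\mu]$, the quantity $\bar\E Y_2$ equals $\mu^2$ times the prior mean of $\sum_{k\in\cS}\E_\beta(F_{k,j_s}^\beta)^2$. The pairs $(j_l,t_l)$ are exchangeable, so \eqref{eq:fisher} and \eqref{eq:budget} give
\begin{equation}\label{eq:Y2}
\bar\E Y_2\le\mu^2\sum_{k\in\cS}\Big(\frac{24n_k^2\alpha_k^2}{s}+Cn_k^3\sqrt\delta\Big)\le24c_1+CN^3\sqrt\delta .
\end{equation}

\medskip\noindent\textbf{Step 4: Combining the two bounds.} For $c_1$ small enough and $C_0$ large enough, \eqref{eq:Y1} and \eqref{eq:Y2} give $\bar\E(Y_1+Y_2)\le10^{-6}$. By Markov's inequality, the event $\Omega=\{Y_1+Y_2\le10^{-4}\}$ satisfies $\bar\Pb(\Omega)\ge0.99$. This event is determined by $(\beta^\circ,j,Z)$.

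On $\Omega$, the inequality $|\log(1+u)-u|\le u^2$ for $|u|\le1/2$ gives $|\log L_\cW(t)|\le0.0101$. So $L_\cW(t)\ge0.98$ for \emph{all} $t\in[0,\mu]$. By the Cauchy--Schwarz inequality, it follows that
\[
\big|\sqrt{L_\cS(t)}-1\big|^2\le\mu\int_0^\mu\frac{L_\cS'(u)^2}{4L_\cS(u)}\,\mathrm du\le\frac{Y_2}{4\times0.98}\le10^{-4}.
\]
Thus $L_\cS(t)\ge0.98$, and
\begin{equation}\label{eq:LRlower}
L_\cW(t)L_\cS(t)\ge0.96\qquad\text{on $\Omega$, for all }t\in[0,\mu].
\end{equation}

\medskip\noindent\textbf{Step 5: Conclusion.} Let $\hat S$ index the $2s$ coordinates of $\hat\beta$ of largest magnitude. We claim that
\begin{equation}\label{eq:loss}
\|\hat\beta-\beta\|_2^2\ge\frac{\mu^2}{16}\,\#\{l\in[s]:t_l\ge\mu/2,\ j_l\notin\hat S\}.
\end{equation}
If $|\hat\beta_{j_l}|\le\mu/4$ for every counted $l$, then each of these coordinates contributes at least $\mu^2/16$. Otherwise every coordinate in $\hat S$ exceeds $\mu/4$ in magnitude. At least $s$ of them lie outside the support of $\beta$, so the loss is at least $s\mu^2/16$. This proves \eqref{eq:loss}.

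Under $\bar\Pb$, the index $j$ is uniform on $J$ given $(\beta^\circ,Z)$. Hence $\bar\Pb(j\in\hat S)\le2s/|J|\le1/2$. By \eqref{eq:loss}, exchangeability and \eqref{eq:LRlower}, the Bayes risk is at least
\[
\frac{s\mu^2}{16}\cdot\frac12\cdot0.96\cdot\bar\Pb\big(\Omega\cap\{j\notin\hat S\}\big)\ge\frac{0.96\times0.49}{32}\,s\mu^2\ge\frac{s\mu^2}{70}.\qedhere
\]
\end{proof}

\subsubsection{Proofs of auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:indep}
If $D_1,\dots,D_K$ are independent, then they are conditionally independent given $Z$. In particular, for integrable functions $f_k$,
\[
\E\Big\{\prod_kf_k(D_k)\Bigm|Z\Big\}=\prod_k\E\{f_k(D_k)\mid Z\}.
\]
\end{lemma}

\begin{proof}
Adjoin to each $D_k$ the private randomness of server $k$. Given $Z_0$, these $K$ variables have a product law. Suppose that they have a product law given $Z_0,\dots,Z_{i-1}$. Under this law, $Z_i$ is a function of one factor. Conditioning on it changes only that factor, so the claim follows by induction.
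\end{proof}

\begin{lemma}\label{lem:trace}
Let all records be independent, and let $w_1,\dots,w_n$ be the records of a server with budget $\alpha\in(0,1)$. Let $M=\sum_{i=1}^n\Delta_i$, where $\Delta_i=\Delta_i(w_1,\dots,w_i)\in\mathbb C^m$. Suppose that, for all $u\in\mathbb C^m$,
\[
\E(\Delta_i\mid w_1,\dots,w_{i-1})=0,\qquad\E\big(|\langle u,\Delta_i\rangle|^2\mid w_1,\dots,w_{i-1}\big)\le\nu^2\|u\|_2^2 .
\]
Then, for every FDP protocol,
\[
\E\|\E(M\mid Z)\|_2^2\le4n^2\alpha^2\nu^2+8n\sqrt\delta\,\|M\|_{L^4}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $0<\|M\|_{L^4}<\infty$. Let $F=F(Z)=\E(M\mid Z)$ and $Q=\E\|F\|_2^2$, so that $Q=\sum_i\E\,\mathrm{Re}\langle F,\Delta_i\rangle$. Fix $i$, let $w_i'$ be an independent copy of $w_i$, and put
\[
G=\mathrm{Re}\langle F(Z),\Delta_i(w_1,\dots,w_i)\rangle,\qquad G'=\mathrm{Re}\langle F(Z),\Delta_i(w_1,\dots,w_{i-1},w_i')\rangle .
\]
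Then $\E G'=0$ and $\E|G'|\le\nu\sqrt Q$. Jensen's inequality gives $\|F\|_{L^4}\le\|M\|_{L^4}$ and $\|\Delta_i\|_{L^4}\le2\|M\|_{L^4}$. Hence $\E G^2+\E G'^2\le8\|M\|_{L^4}^4$.

By symmetry, $G'$ has the law that $G$ would have if the protocol were run with $w_i'$ in place of $w_i$. Definition~\ref{def:fdp} therefore gives, for all $a\ge0$,
\[
\Pb(G>a)\le e^\alpha\Pb(G'>a)+\delta,\qquad\Pb(G<-a)\ge e^{-\alpha}\Pb(G'<-a)-\delta .
\]
Integrate over $a\in[0,a_0]$ and use $(z-a_0)_+\le z^2/(4a_0)$ for the tails. Since $\E G'_+=\E(-G')_+=\E|G'|/2$, we obtain
\[
\E G\le\sinh(\alpha)\,\E|G'|+2\delta a_0+\frac{\E G^2+\E G'^2}{4a_0}.
\]
With $a_0=\|M\|_{L^4}^2/\sqrt\delta$, this gives $\E G\le2\alpha\nu\sqrt Q+4\sqrt\delta\|M\|_{L^4}^2$. Summing over $i$ yields
\[
Q\le2n\alpha\nu\sqrt Q+4n\sqrt\delta\,\|M\|_{L^4}^2\le\frac Q2+2n^2\alpha^2\nu^2+4n\sqrt\delta\,\|M\|_{L^4}^2 .\qedhere
\]
\end{proof}

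\begin{lemma}\label{lem:weak}
In the setting of the proof of Proposition~\ref{prop:general}, fix $\beta^\circ$, a server $k\in\cW$ and a complex $\rho$ with $|\rho|=4\mu$. Then
\[
\frac1{|J|}\sum_{j\in J}\E_\circ|L_{k,j}(\rho)-1|^2\le CB_k^2\mu^2\Big(n_k\wedge\frac{n_k^2\alpha_k^2}{d}\Big)+Cn_k\delta^{1/4}.
\]
\end{lemma}

\begin{proof}
We drop the index $k$. All expectations are under $\Pb_{\beta^\circ}$.

\medskip\noindent\textbf{Step 1: Moments of $\phi_\rho$.} Let $u$ and $w$ be independent standard normal variables. We have
\begin{equation}\label{eq:centred}
\E\{\phi_\rho(u,w)\mid w\}=1\qquad\text{for all }|\rho|<1/8 .
\end{equation}
Indeed, for real $\rho$, the function $\phi_\rho$ is the ratio of two densities with the same $w$-marginal, and the left-hand side is holomorphic in $\rho$.

Next let $q\ge2$ and $q|\rho|\le1/4$. The variables $(u\pm w)/\sqrt2$ are independent and standard normal, so
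\[
\E|\phi_\rho|^q=|1-\rho^2|^{-q/2}\Big(1-q\,\mathrm{Re}\frac{\rho}{1+\rho}\Big)^{-1/2}\Big(1+q\,\mathrm{Re}\frac{\rho}{1-\rho}\Big)^{-1/2}.
\]
Take logarithms and use $-\log(1-z)\le z+z^2$ for real $|z|\le1/2$. The linear terms from the last two factors combine through $\rho/(1+\rho)-\rho/(1-\rho)=-2\rho^2/(1-\rho^2)$. As $|\rho|\le1/8$, we obtain
\begin{equation}\label{eq:moment}
\log\E|\phi_\rho|^q\le q|\rho|^2+\frac{64}{63}q|\rho|^2+\frac{64}{49}q^2|\rho|^2\le3q^2|\rho|^2 .
\end{equation}
Since $|\rho|=4\mu$ and $16p\mu\le1$, this applies to every $q\in[2,p]$.

Let $\lambda_{i,j}$ be the value of $\phi_\rho(x_j,\xi)$ at the $i$th record, and let $\Psi_{i,j}=\prod_{i'\le i}\lambda_{i',j}$. For each $j\in J$, this is a martingale in $i$ that starts at $1$ and ends at $\ell_j(\rho)$. By \eqref{eq:moment},
\begin{equation}\label{eq:prodmoment}
\E|\Psi_{n,j}|^q\le\exp(48q^2n\mu^2),\qquad2\le q\le p .
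\end{equation}
The case $q=2$ and Jensen's inequality give
\begin{equation}\label{eq:nonprivate}
\E|L_j(\rho)-1|^2\le e^{192n\mu^2}-1\le192n\mu^2B^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: Stopping.} Let $\tau_j$ be the first $i$ with $|\Psi_{i,j}|>B$, and let $M_j=\Psi_{n\wedge\tau_j,j}-1$. Doob's maximal inequality and \eqref{eq:prodmoment} give
\[
\Pb(\tau_j\le n)\le B^{-p}\exp(48p^2n\mu^2)=\delta .
\]
Also, $\|\Psi_{n\wedge\tau_j,j}\|_{L^4}\le\|\Psi_{n,j}\|_{L^4}\le B$, because $p\ge4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:stop}
\E|\ell_j(\rho)-1-M_j|^2\le4B^2\sqrt\delta .
\end{equation}

\medskip\noindent\textbf{Step 3: Privacy.} The vector $M=(M_j)_{j\in J}$ is the sum of the martingale differences
\[
\Delta_{i,j}=\mathbf 1\{\tau_j\ge i\}\,\Psi_{i-1,j}\,(\lambda_{i,j}-1).
\]
The factor in front of $\lambda_{i,j}-1$ is determined by the earlier records and has modulus at most $B$. Given the value of $\xi$ at the $i$th record, the variables $\lambda_{i,j}-1$, $j\in J$, are independent, and they are centred by \eqref{eq:centred}. They are therefore orthogonal, and each has second moment at most $e^{192\mu^2}-1\le C\mu^2$. So Lemma~\ref{lem:trace} applies with $\nu^2=CB^2\mu^2$. Moreover,
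\[
\|M\|_{L^4}^2\le\sum_{j\in J}\|M_j\|_{L^4}^2\le4dB^2 .
\]
Combining Lemma~\ref{lem:trace} with \eqref{eq:stop} and $|J|\ge4d/5$, we obtain
\[
\frac1{|J|}\sum_{j\in J}\E|L_j(\rho)-1|^2\le CB^2\Big(\frac{n^2\alpha^2\mu^2}{d}+n\sqrt\delta\Big).
\]
The lemma follows from this, from \eqref{eq:nonprivate} and from $B^2\le\delta^{-1/4}$.
\end{proof}

\end{document}
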